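\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The Smirnov class has no Schauder basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the basis problem for the Smirnov class $\cN^+$ in the negative. More generally, no sequence of continuous finite rank projections on $\cN^+$ converges pointwise to the identity. The same holds for all Privalov classes. On the other hand, these spaces have representing systems of Cauchy kernels with linear and continuous coefficients.
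\end{abstract}

\maketitle

\section{Introduction}

A Schauder basis assigns to every vector exactly one series expansion. P.~Enflo \cite{Enf73} constructed a separable Banach space without a basis, and S.~Szarek \cite{Sza87} showed that such a space can even have the bounded approximation property. These spaces were built for the purpose. For the separable spaces of classical function theory the basis problem has usually had a positive answer.

\begin{Definition}
A sequence $\{f_n\}$ in an $F$-space (a complete metrizable topological vector space) is a \textit{representing system} if every element is the sum of a series $\sum c_nf_n$. It is a \textit{Schauder basis} if, moreover, the coefficients are unique. The space has the \textit{bounded approximation property} if the identity is the pointwise limit of a sequence of continuous finite rank operators.
\end{Definition}

The monomials form a basis of the Hardy space $H^q$ for $1<q<\infty$. A basis of $H^1$ was found by P.~Billard \cite{Bil72}, and a basis of the disc algebra by S.\,V.~Bochkarev \cite{Boc74}. Spline systems give bases of $H^q$ for all $0<q<1$; see \cite{SS83, Woj84}. A notable exception is the non-metrizable space of real-analytic functions, which has no basis by a theorem of P.~Doma\'nski and D.~Vogt \cite{DV00}.

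The limiting case $q\to0$ of the Hardy scale is the Smirnov class $\cN^+$. It consists of the quotients $g/h$ of bounded analytic functions in the unit disc $\D$ with $h$ outer. For $1\le p<\infty$ put
$$\cN^p=\{f\in \cN^+:\ \log^+|f|\in L^p(\T)\},$$
with the metric $\|\log(1+|f-g|)\|_{L^p(\T)}$. Thus $\cN^1=\cN^+$, and for $p>1$ these are the Privalov classes. Each $\cN^p$ is an $F$-space in which the dilations $f_r(z)=f(rz)$ tend to $f$ as $r\to1-$, so the polynomials are dense \cite{Yan73a, Sto77}.

The linear topological structure of these spaces has been studied since the work of N.~Yanagihara \cite{Yan73a, Yan73b} and of J.\,H.~Shapiro and A.\,L.~Shields \cite{SS75}; see also \cite{Eof88, Naw90}. Their Fr\'echet envelopes are nuclear power series spaces, in which the monomials are a basis. To our knowledge, the basis problem for the spaces themselves has remained open.

\begin{Question}
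Does the Smirnov class have a Schauder basis?
\end{Question}

The partial sum operators of a basis in an $F$-space are continuous finite rank projections. Hence our main result gives a negative answer.

\begin{Theorem}\label{main}
Let $1\le p<\infty$. No sequence of continuous finite rank projections on $\cN^p$ converges pointwise to the identity. In particular, the Smirnov class and the Privalov classes have no Schauder basis and no finite-dimensional Schauder decomposition.
\end{Theorem}

We derive it from a quantitative statement. For an operator $P$ let $P_{lk}$ be the $l$-th Taylor coefficient of $Pz^k$, and let $P^{(n)}=(P_{lk})_{0\le l,k\le n}$. Denote by $d_P(n)$ the number of singular values of $P^{(n)}$ that exceed $\exp(-n^{1/(p+1)})$.

\begin{Theorem}\label{quant}
For every equicontinuous family $\mathcal P$ of finite rank projections on $\cN^p$ there is a constant $C$ such that
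$$d_P(n)\le Cn^{1/(p+1)},\qquad P\in\mathcal P,\ n\ge1.$$
\end{Theorem}

Indeed, if $P_j\to I$ pointwise, then $\{P_j\}$ is equicontinuous by the Banach--Steinhaus theorem, and $d_{P_j}(n)=n+1$ for fixed $n$ and large $j$. So Theorem~\ref{quant} implies Theorem~\ref{main}.

Theorem \ref{quant} is proved in Section 5. We choose $n$ for which $d_P(n)/n^{1/(p+1)}$ is maximal. If this ratio is large, then $P$ acts nontrivially, at frequencies of order $n$, on many short arcs. On most of these arcs equicontinuity improves to a linear estimate for $\int(\log^+|Pf|)^p$. In Sections 3 and 4 we show that an operator with such an estimate also acts at much higher frequencies, and has large rank there. This contradicts the choice of $n$.

Series expansions do exist if uniqueness is not required. Representing systems of Cauchy kernels in Hardy spaces were constructed by K.\,S.~Speransky and P.\,A.~Terekhin \cite{ST18} and by A.~Baranov and T.~Batenev \cite{BB23}, and linear coefficients in $H^2$ were obtained in \cite{Bat26}. In Section 6 we adapt the discretization used in \cite{BB23, Bat26} to prove the following.

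\begin{Theorem}\label{repr}
Let $1\le p<\infty$. There are distinct points $\lambda_n\in\D$ with $|\lambda_n|\to1$ and continuous linear functionals $c_n$ on $\cN^p$ such that
$$f=\sum_n \frac{c_n(f)}{1-\bar\lambda_nz}\quad\text{in }\cN^p$$
for every $f\in\cN^p$. In particular, $\cN^p$ has the bounded approximation property.
\end{Theorem}

\section{Matrices of equicontinuous projections}

Fix $p$ and put $\beta=1/(p+1)$. We use the following notation:

1) $M(f)=\int_{-\pi}^{\pi}(\log^+|f(e^{ix})|)^p\,dx$ and $\|f\|_W=\sum_l|\hat f(l)|$;

2) $\rk(Y,H)$ is the number of singular values of a matrix $Y$ that exceed $e^{-H}$. It is the least rank of a matrix $Y'$ with $\|Y-Y'\|\le e^{-H}$. Thus $d_P(n)=\rk(P^{(n)},n^\beta)$;

3) $\|u\|_t^2=\sum_{l\ge0}|u_l|^2e^{2tl^\beta}$ for a sequence $u$, and $(uP)_k=\sum_lu_lP_{lk}$.

For $f\in\cN^p$ the function $(\log^+|f|)^p$ is majorized by the Poisson integral of its boundary values. Hence $M(f_r)\le M(f)$, and the Cauchy inequality on $|z|=1-h$ gives
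\begin{equation}\label{coef}
\log|\hat f(l)|\le (M(f)/h)^{1/p}+2lh,\qquad 0<h\le1/2.
\end{equation}
Let $0<t\le1$. Taking $h=tl^{\beta-1}/4$, or $h=1/2$ if $l=0$, we get
\begin{equation}\label{coef2}
M(f)\le 2^{-p-2}t^{p+1}\quad\Longrightarrow\quad|\hat f(l)|\le2e^{tl^\beta},\quad l\ge0.
\end{equation}
In particular, $\sup_l|\hat f(l)|e^{-tl^\beta}$ is a continuous norm on $\cN^p$.

Let $m,H\ge1$ and $\zeta\in\T$. The \textit{$(m,H)$-peak at $\zeta$} is the polynomial
$$\chi(z)=\bigg(\frac{1-(\bar\zeta z)^q}{q(1-\bar\zeta z)}\bigg)^{s},\qquad s=\lceil H\rceil,\quad q=\lfloor m/s\rfloor+1.$$
Clearly, $\deg\chi\le m$, $\|\chi\|_W=1$, and $\chi(r\zeta)\ge r^m$ for $0<r<1$. Since $q>m/(2H)$ and $4/11<1/e$,
\begin{equation}\label{decay}
|\chi(z)|\le e^{-H}\quad\text{if } |z|\le1,\ |z-\zeta|\ge11H/m.
\end{equation}
We call $\{z\in\T:|z-\zeta|<11H/m\}$ the \textit{arc} of $\chi$. Its length is at most $35H/m$, so
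\begin{equation}\label{cost}
M(\chi f)\le35H^{p+1}/m\quad\text{if }\|f\|_W\le e^H.
\end{equation}
If $\chi$ is the peak at $1$, then $\hat\chi(\nu)\ge1/(m+1)$ for some $\nu\le m$, and
\begin{equation}\label{aver}
\hat\chi(\nu)z^k=\int_\T\zeta^\nu\chi(\bar\zeta z)z^{k-\nu}\,\frac{|d\zeta|}{2\pi},\qquad k\ge m.
\end{equation}

\begin{Lemma}\label{value}
Let $C,N$ be positive integers, $e^H\ge2(C+2)N$ and $r=e^{-H/N}$. Suppose that $\|g\|_W\le1$ and $|g(r\zeta)|\ge e^{-CH}$. If $\chi$ is any peak at $\zeta$ with $m\le N$, then $|\widehat{\chi g}(l)|\ge e^{-(C+2)H}$ for some $l<(C+2)N$.
\end{Lemma}

\begin{proof}
We have $|(\chi g)(r\zeta)|\ge e^{-(C+1)H}$. The Taylor terms with $l\ge(C+2)N$ contribute at most $e^{-(C+2)H}\le\frac12e^{-(C+1)H}$, and there are $(C+2)N$ other terms.
\end{proof}

Let $\mathcal P$ be an equicontinuous family of projections on $\cN^p$. Since $\log(1+\delta|f|)\le\delta+\log^+|f|$, for every $\eps>0$ there is $\delta>0$ such that
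\begin{equation}\label{equi}
M(f)\le\delta\quad\Longrightarrow\quad M(\delta Pf)\le\eps,\qquad P\in\mathcal P.
\end{equation}
The interpolation argument in the next lemma is familiar from the theory of power series spaces of finite type.

\begin{Lemma}\label{tame}
There are $\kappa\in(0,1)$ and constants $C_t$ such that for $P\in\mathcal P$, $0<t\le1$ and $\|u\|_t<\infty$
$$|P_{lk}|\le C_te^{tl^\beta},\qquad\|uP\|_{\kappa t}\le C_t\|u\|_t,\qquad (uP)P=uP.$$
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{equi} and \eqref{coef2}, because $M(z^k)=0$.

Take $\delta$ from \eqref{equi} for $\eps=2^{-p-2}$, and $\alpha\in(0,1)$ with $35(2\alpha)^{p+1}\le\delta$. For large $k$ apply $P$ to \eqref{aver} with $m=k$ and $H=2\alpha k^\beta$. By \eqref{cost} and \eqref{coef2},
$$|P_{lk}|\le2\delta^{-1}(k+1)e^{l^\beta-2\alpha k^\beta}.$$
Thus $|P_{lk}|\le Ce^{l^\beta-\alpha k^\beta}$ for all $l,k$. Take the geometric mean of this bound and the bound $C_{t/4}e^{tl^\beta/4}$, with weights $t/4$ and $1-t/4$. We get
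$$|P_{lk}|\le C'_t\exp(tl^\beta/2-\alpha tk^\beta/4),$$
which gives the second bound with $\kappa=\alpha/8$.

Finally, $\widehat{Pf}(l)=\sum_kP_{lk}\hat f(k)$ for polynomials, and both sides are continuous on $\cN^p$. Hence the matrix $(P_{lk})$ is idempotent. All the sums involved converge absolutely.
\end{proof}

\section{A lower bound for the rank of an analytic kernel}

We show that multiplication by a function of small exponential size cannot destroy the rank of the kernel $e^{Hz\zeta}$. The proof uses touching by paraboloids, as in the Alexandrov--Bakelman--Pucci estimate; see, e.g., \cite{Sav07}.

\begin{Lemma}\label{rank}
There are absolute constants $\eps_0,c_0>0$ with the following property. Let $H\ge1$, and let $q$ be holomorphic near the closed unit bidisc, with $|q|\le e^{\eps_0H}$ on the bidisc and $|q(0,0)|\ge e^{-\eps_0H}$. Then the span $E$ of the functions $z\mapsto e^{Hz\zeta}q(z,\zeta)$, $|\zeta|\le1$, has dimension at least $c_0H$.
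\end{Lemma}

\begin{proof}
Put $u=H^{-1}\log|q|$, and let $\delta\in(0,1)$ be an absolute constant chosen below. For $V=(V_1,V_2)\in\C^2$ with $|V|\le1/10$, call $X$ a \textit{contact point} for $V$ if $u-\delta|\cdot-V|^2$ attains its maximum over the closed unit ball at $X$.

The mean of $\eps_0-u\ge0$ over the unit ball is at most $2\eps_0$. So $\eps_0-u\le2\cdot20^4\eps_0$ at some point of $B(V,1/20)$. If $\eps_0$ is small compared with $\delta$, it follows that $|X-V|\le1/10$. Hence $|X|\le1/5$.

Let $h_V=\mathrm{const}+\delta|\cdot-V|^2-u$ be normalized by $h_V(X)=0$. Then $h_V\ge0$ on the unit ball, and its mean over $B(X,\rho)$ is at most $\delta\rho^2$ for $\rho\le4/5$. Let $X'$ be a contact point for $V'$, and let $|X-X'|\le\rho\le2/5$. Since $B(X,\rho)\subset B(X',2\rho)$, the mean of $|h_V-h_{V'}|$ over $B(X,\rho)$ is at most $65\delta\rho^2$. But $h_V-h_{V'}$ is affine with gradient $2\delta(V'-V)$. Therefore
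$$|V-V'|\le C_0|X-X'|$$
with an absolute constant $C_0\ge1$. We fix $\delta=1/(4C_0)$.

To $V$ and its contact point $X=(z_0,\zeta_0)$ assign $\tau=\zeta_0-2\bar z_0-2\delta\bar V_1$. The pairs $(z_0,\tau)$ form a compact subset $\mathcal S$ of the bidisc. Since
$$|X-X'|\le3|z_0-z_0'|+|\tau-\tau'|+2\delta|V-V'|,$$
the map $(z_0,\tau)\mapsto V$ is well defined and has an absolute Lipschitz constant. It maps $\mathcal S$ onto a ball of radius $1/10$, so the volume of $\mathcal S$ is bounded below. Hence for some $\tau$ the section $\mathcal S_\tau=\{z_0:(z_0,\tau)\in\mathcal S\}$ has area at least an absolute constant $c>0$.

Put $\varphi(z)=(1+\delta)|z|^2+\re\tau z$. Given $z_0\in\mathcal S_\tau$, take the corresponding $\zeta_0$ and $V$, and let $f(z)=e^{Hz\zeta_0}q(z,\zeta_0)$. Then $f(z_0)\ne0$ and
$$H^{-1}\log|f(z)|-\varphi(z)+|z-z_0|^2=u(z,\zeta_0)-\delta|z-V_1|^2+\mathrm{const}.$$
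On $|z|\le1/2$ this function is maximal at $z_0$. Consequently,
$$\int_{|z|<1/2}|f|^2e^{-2H\varphi}\le\frac{\pi}{2H}|f(z_0)|^2e^{-2H\varphi(z_0)}.$$
We may assume that $\dim E<\infty$. If $\{e_\mu\}$ is an orthonormal basis of $E$ for this weighted norm, then $\sum_\mu|e_\mu|^2e^{-2H\varphi}\ge2H/\pi$ on $\mathcal S_\tau$. Integration gives $\dim E\ge2cH/\pi$.
\end{proof}

\section{Operators with a linear estimate}

In this section and the next one the objects depend on an index $j\to\infty$, which we usually omit. Estimates are asserted for large $j$. If a statement holds for each fixed value of a parameter, we may let the parameter tend to its limit so slowly with $j$ that the statement remains true.

Let $n=n_j\to\infty$ and $L=n^\beta$, so that $L^{p+1}=n$.

\begin{Definition}
A sequence $T=T_j$ of linear maps from polynomials to analytic functions in $\D$ is \textit{admissible at scale $n$} if $\|Tf\|_W\le\|f\|_W$ and there are constants $K,c>0$ such that
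$$M(Tf)\le KM(f)+o(1)$$
uniformly over the polynomials with $M(f)\le c$ and $\|f\|_W\le e^{cL}$.

Its \textit{frequency set} $\Sigma$ consists of all $(\xi,\eta)\in[0,\infty)^2$ such that, along a subsequence, there are $k,l$ with $k/n\to\xi$, $l/n\to\eta$ and $|T_{lk}|\ge e^{-o(L)}$.
\end{Definition}

The set $\Sigma$ is closed. If a compact set does not meet $\Sigma$, then there is $\gamma>0$ such that $|T_{lk}|\le e^{-\gamma L}$ whenever $(k/n,l/n)$ lies in this set.

We need the following compactness theorem \cite[Theorem 4.1.9]{Hor90}. Let plurisubharmonic functions $v_j$, on domains exhausting $\C^2$, be locally uniformly bounded above, and let $v_j(0)$ be bounded below. Then a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a plurisubharmonic function $v$, and
\begin{equation}\label{hart}
\limsup_j\,\sup_{\mathcal K}v_j\le\sup_{\mathcal K}v\quad\text{for every compact }\mathcal K.
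\end{equation}

\begin{Lemma}\label{key}
Let $T$ be admissible, $(\xi_0,\eta_0)\in\Sigma$, $\xi_0>0$ and $a,b\in\R$. Suppose that
\begin{equation}\label{parab}
\eta-\eta_0\ge a(\xi-\xi_0)+b(\xi-\xi_0)^2
\end{equation}
for all $(\xi,\eta)\in\Sigma$ with $\xi$ close to $\xi_0$. Then

(1) $b\le0$;

(2) $\rk(T^{(Bn)},\gamma L)\ne o(L)$ for any $\gamma>0$ and $B\ge\max(\xi_0,\eta_0)+1$.
\end{Lemma}

\begin{proof}
Passing to a subsequence, choose $k_0,l_0$ with $k_0/n\to\xi_0$, $l_0/n\to\eta_0$ and $|T_{l_0k_0}|\ge e^{-o(L)}$.

\textbf{A function of two variables.} Fix a small $\eps>0$. With $b_\pm=\max(\pm b,0)$, put
$$m=\eps n,\qquad\sigma=\sigma(k,l)=l-l_0-a(k-k_0),\qquad\sigma_0=(b_-\eps^2+\eps^4)n.$$
Let $R=\eps^{-2}$ if $b>0$ and $R=\eps^{-1/2}$ otherwise. In both cases $R\sigma_0/m\to0$ as $\eps\to0$.

Let $\Omega$ be the set of pairs $(k,l)$ with $|k-k_0|\le m$ and $\sigma\ge b(k-k_0)^2/n-\eps^4n$. Then
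\begin{equation}\label{pos}
\sigma+\sigma_0\ge b_+(k-k_0)^2/n\quad\text{on }\Omega.
\end{equation}
By \eqref{parab} there is $\gamma_\eps>0$ such that $|T_{lk}|\le e^{-\gamma_\eps L}$ if $|k-k_0|\le m$ and $(k,l)\notin\Omega$.

Let $t>0$ be sufficiently small, depending on $\eps$, and put $H=tL$, $w=H/m$. Note that $H^pw=t^{p+1}/\eps$ does not depend on $j$. Let $f=z^{k_0-\nu}\chi$, where $\chi$ is the $(m,H)$-peak at $1$ and $\nu$ is as in \eqref{aver}. Then $\hat f(k)=0$ for $|k-k_0|>m$, and $\hat f(k_0)\ge1/(m+1)$. Define
$$G(z,u)=\sum_{(k,l)\in\Omega}T_{lk}\hat f(k)\,e^{i(\sigma+\sigma_0)z-i(k-k_0)u},\qquad\im z\ge0,\ u\in\C.$$
Since $\sum|T_{lk}\hat f(k)|\le1$, we have $|G(z,u)|\le e^{m|\im u|}$. The exponent can also be written as
\begin{equation}\label{split}
i(l-l_0+\sigma_0)z-i(k-k_0)(u+az).
\end{equation}

Let $\theta\in\R$ and $f^\theta(z)=f(e^{-i\theta}z)$. By \eqref{split}, the function $x\mapsto|G(x,\theta-ax)|$ is $2\pi$-periodic on $\R$. It differs from $|Tf^\theta(e^{ix})|$ by $O(ne^{-\gamma_\eps L})\le e^{-H}$. Admissibility and \eqref{cost} give $M(e^HTf^\theta)\le K_1H^pw$, where $K_1=35K+1$. Therefore, for all real $\theta$ and $z$,
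\begin{equation}\label{thin}
\int_{-\pi}^{\pi}\Big(\log^+\big|\tfrac12e^HG(z+x,\theta-ax)\big|\Big)^pdx\le K_1H^pw.
\end{equation}
The left-hand side is bounded and continuous for $\im z\ge0$ and subharmonic for $\im z>0$. By the maximum principle, \eqref{thin} holds for all $\im z\ge0$.

\textbf{The limit function.} The supremum of $|G(x+iRw,u)|$ over real $x,u$ is at least the modulus of the term with $(k,l)=(k_0,l_0)$. Hence there are real $x_0,u_0$ such that the function
$$F(Z,U)=G(x_0+iRw+wZ,\ u_0+wU),\qquad\im Z>-R,\ U\in\C,$$
satisfies $|F(0,0)|\ge\exp(-HR\sigma_0/m-o(H))$.

Now let $\eps\to0$ slowly, keeping $w\to0$ and $H\to\infty$, and put $v_j=H^{-1}\log|F|$. Then $v_j\le|\im U|$ and $v_j(0,0)\to0$. Pass to a limit $v$ as in \eqref{hart}. For each $U$ the function $v(\cdot,U)$ is bounded above on $\C$, so it is constant by Liouville's theorem. Thus $v(Z,U)=g(U)$, where $g$ is subharmonic, $g\le|\im U|$ and $g(0)=0$. We claim that for some $R_0\ge1$
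\begin{equation}\label{claim}
a\ne0\qquad\text{and}\qquad g(U)\le-1/3\quad\text{for real }U,\ |U|\ge R_0.
\end{equation}

By \eqref{thin}, for $\im Z>-R$ and real $U$,
$$\int_{-\pi/w}^{\pi/w}\big(v_j(Z+X,U-aX)+3/4\big)_+^p\,dX\le K_1.$$
For nonreal $U$, the value $v_j(Z,U)-|\im U|$ is at most the Poisson integral of $v_j(Z,\cdot)$ over $\R$. By Jensen's inequality, the same estimate holds for $|\im U|\le1/4$ with $1/2$ in place of $3/4$. Average it over $|Z|\le1$, $|U|\le1/4$ and apply Fatou's lemma. We get
$$\int_\R h(-aX)\,dX\le K_1,$$
where $h(U)$ is the mean of $(g+1/2)_+^p$ over the disc of radius $1/4$ about $U$. By subharmonicity $h\ge(g+1/2)_+^p$. In particular $h(0)>0$, so $a\ne0$. Then $h$ is integrable and uniformly continuous on $\R$, so it tends to $0$ at infinity. This proves \eqref{claim}.

\textbf{Proof of (1).} Suppose that $b>0$. Write $k-k_0=sm$. By \eqref{pos}, for $\im Z\ge0$,
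$$v_j(Z,U)\le\max_{s\in\R}\big(s\im U-b\eps Rs^2\big)=\frac{\eps(\im U)^2}{4b}\to0.$$
Thus $g\le0=g(0)$, and so $g\equiv0$. This contradicts \eqref{claim}.

\textbf{Proof of (2).} Suppose that $\rho=\rk(T^{(Bn)},\gamma L)=o(L)$. We may take $\gamma_\eps\le\gamma$, and we let $\eps\to0$ so slowly that $\rho=o(H)$. Consider the sum defining $F(Z,\Theta-aZ)$ for $|Z|\le R/2$ and $\Theta\in\R$.

In the terms with $l>Bn$ we have $\sigma\ge n/2$, so their sum is at most
$$\exp\big(-RH(1/(4\eps)-|a|/2)\big)\le\tfrac12e^{-RH}.$$
In the terms with $l\le Bn$, replace the numbers $T_{lk}1_\Omega(k,l)$ by the entries of a matrix of rank $\rho$ lying within $e^{-\gamma L}$ of $T^{(Bn)}$. The exponential factors are at most $e^{CnRw}=e^{CRtL/\eps}$. So the error is
$$O\big(n^2e^{-\gamma_\eps L+CRtL/\eps}\big)\le\tfrac12e^{-RH},$$
provided that $t$ was chosen small enough. In \eqref{split}, $z$ now depends only on $Z$ and $u+az$ only on $\Theta$. Hence
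\begin{equation}\label{low}
\Big|F(Z,\Theta-aZ)-\sum_{\mu=1}^{\rho}A_\mu(Z)B_\mu(\Theta)\Big|\le e^{-RH},\qquad|Z|\le R/2,\ \Theta\in\R,
\end{equation}
with entire functions $A_\mu$ and bounded continuous functions $B_\mu$.

Fix a large $\lambda>R_0$. For real $\omega$ and $|z|,|\zeta|\le1/8$ put
$$q_\omega(z,\zeta)=\int_\R F(\lambda z/a,U)\exp\Big[H\Big(i\omega U-\frac{2(z-\zeta)U}{\lambda}-\frac{U^2}{\lambda^2}\Big)\Big]dU.$$
The real part of the exponent is at most $HR_0/(2\lambda)$ for $|U|\le R_0$, at most $-HU^2/(2\lambda^2)$ for $|U|\ge\lambda$, and at most $H/16$ everywhere. Also $|F|\le1$ for real $U$, and $|F|\le e^{-H/4}$ for $R_0\le|U|\le\lambda$ by \eqref{claim} and \eqref{hart}. Therefore
$$|q_\omega|\le e^{HR_0/\lambda}.$$

By Fourier inversion, $\int_\R q_\omega(0,0)\,d\omega=2\pi H^{-1}F(0,0)$. We have $F(0,U)=\sum_{|s|\le1}c_se^{-iHsU}$ with $\sum|c_s|\le1$, so the range $|\omega|\ge2$ contributes $O(e^{-H\lambda^2/4})$ to this integral. Thus we can choose $\omega=\omega_j\in[-2,2]$ with $|q_\omega(0,0)|\ge e^{-o(H)}$.

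Substituting $U=\Theta-\lambda z$ and shifting the contour, we obtain
$$e^{2Hz\zeta}q_\omega(z,\zeta)=e^{H(z^2+\zeta^2-i\omega\lambda z)}\int_\R F(\lambda z/a,\Theta-\lambda z)\,e^{iH\omega\Theta-H(\Theta/\lambda-\zeta)^2}d\Theta.$$
Replace $F$ here by the sum from \eqref{low}. This defines an entire function $q$ with $|q-q_\omega|\le e^{-RH+O(H)}$ for $|z|,|\zeta|\le1/8$. All the functions $z\mapsto e^{2Hz\zeta}q(z,\zeta)$ lie in one space of dimension at most $\rho$. Since $R\to\infty$,
$$|q|\le e^{2HR_0/\lambda},\qquad|q(0,0)|\ge e^{-o(H)}.$$
If $\lambda\ge64R_0/\eps_0$, then Lemma \ref{rank} applies to $q(z/8,\zeta/8)$ with $H/32$ in place of $H$. It gives $\rho\ge c_0H/32$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor}
Let $T$ be admissible at scale $n$, and let $(\xi_1,\eta_1)\in\Sigma$.

(1) If $\eta_1<B\xi_1$, then for every $\Xi>\xi_1$ there is a point $(\Xi,\eta)\in\Sigma$ with $\eta<2B\Xi$.

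(2) If $1/2\le\xi_1\le3$, $\eta_1\le B$ and $B\ge4$, then $\rk(T^{((B+1)n)},\gamma L)\ne o(L)$ for any $\gamma>0$.
\end{Corollary}

\begin{proof}
(1) The minimum of $\eta-B\xi-B\xi^2/\Xi$ on $\Sigma\cap\{\xi\le\Xi\}$ exists and is negative, so it is not attained at $\xi=0$. By Lemma \ref{key}(1), it is not attained for $0<\xi<\Xi$. Hence it is attained at $\xi=\Xi$.

(2) Let $(\xi_0,\eta_0)$ minimize $\eta+16B(\xi-\xi_1)^2$ on $\Sigma$. Then $\eta_0\le B$ and $|\xi_0-\xi_1|\le1/4$, and \eqref{parab} holds with $b=-16B$ and some $a$. Apply Lemma \ref{key}(2).
\end{proof}

\section{Finite rank projections}

Here we prove Theorem \ref{quant}. Suppose that it fails. Then there are $P=P_j\in\mathcal P$ such that, with $d=d_P$,
$$D=\max_{n\ge1}\ d(n)/n^\beta\to\infty.$$
The maximum exists because $P$ has finite rank. Let it be attained at $n=n_j$, and put $L=n^\beta$. Since $d(n)\le n+1$, we have $n\to\infty$.

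Fix an integer $A$ with $A^\beta\ge8/\kappa$, where $\kappa$ comes from Lemma \ref{tame}. Put $N=An$ and $m=\lfloor n/A\rfloor$. Then $d(n)=DL$ and $d(m)\le DL/2$. From now on $\delta$ is the number given by \eqref{equi} for $\eps=1$.

\subsection{Many points at frequency $n$}
This is the only step that uses the identity $P^2=P$. Fix $s\in(0,1)$ and put $r=e^{-sL/N}$. Since $l^\beta\le L(1+l/n)$, Lemma \ref{tame} with $t=s/(8A)$ gives
\begin{equation}\label{entry}
|P_{lk}|\le e^{sL/4}r^{-l/4},\qquad l,k\ge0.
\end{equation}
Let $\mathcal Z$ be the set of $N$-th roots of unity $\zeta$ such that $|(Pz^k)(r^2\zeta)|\ge e^{-3sL}$ for some $k$ with $m<k<N$.

\begin{Lemma}\label{many}
The set $\mathcal Z$ has at least $DL/2$ points.
\end{Lemma}

\begin{proof}
There is a space of dimension $DL$ of sequences $\phi$, supported in $[0,n]$, on which $\|\phi P\|_0\ge e^{-L}\|\phi\|_0$. The sequences $u=\phi P$ form a space of the same dimension. By Lemma \ref{tame}, they satisfy
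$$uP=u,\qquad\|u\|_\kappa\le C\|\phi\|_1\le Ce^{2L}\|u\|_0.$$
Put $\tilde u(\zeta)=\sum_{l<N}u_lr^{-2l}\zeta^{-l}$, and let $\mathcal U$ be the subspace of those $u$ for which $\tilde u=0$ on $\mathcal Z$. It suffices to prove that $\dim\mathcal U\le d(m)$.

Let $u\in\mathcal U$ and $\|u\|_0=1$. For $m<k<N$ consider the identity
$$\frac1N\sum_{\zeta^N=1}\tilde u(\zeta)(Pz^k)(r^2\zeta)=\sum_{l<N}u_l\sum_{i\ge0}r^{2iN}P_{l+iN,k}.$$
As $|\tilde u|\le\sqrt Ne^{2sL}$, the left-hand side has modulus at most $\sqrt Ne^{-sL}$. By \eqref{entry}, so does the sum of the terms with $i\ge1$. Thus
\begin{equation}\label{mid}
\Big|\sum_{l<N}u_lP_{lk}\Big|\le2\sqrt Ne^{-sL},\qquad m<k<N.
\end{equation}

Split $u=u'+u''+u'''$ into the parts supported in $[0,m]$, $(m,N)$ and $[N,\infty)$. Then
$$\|u'''\|_{\kappa/2}\le e^{-\kappa N^\beta/2}\|u\|_\kappa\le Ce^{-2L},$$
and so $\|u'''P\|_0\le Ce^{-2L}$. Together with $u=uP$ and \eqref{mid}, this gives $\|u''\|_0\le CNe^{-sL}$. Hence $\|u-u'\|_t\to0$ for $t=s/(2A^\beta)$, and
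$$\|u'P-u'\|_0\le\|(u-u')P\|_0+\|u-u'\|_0\to0,$$
uniformly in $u$. So the map $u\mapsto u'$ is injective on $\mathcal U$, and $\|u'P^{(m)}\|_0\ge\|u'\|_0/2$ on its range. Therefore $\dim\mathcal U\le d(m)$.
\end{proof}

Define $Sf=e^{-sL}(Pf)_r$. By \eqref{entry} and \eqref{equi}, for every polynomial $f$
\begin{equation}\label{S}
\|Sf\|_W\le\|f\|_W,\qquad M(f)\le\delta\ \Longrightarrow\ M(n^2Sf)\le1.
\end{equation}
Now let $s\to0$ so slowly that Lemma \ref{many} and \eqref{S} remain true and $sL/\log n\to\infty$. For each $\zeta\in\mathcal Z$ there is $k$ with
\begin{equation}\label{act}
n/A<k<An,\qquad|(Sz^k)(r\zeta)|\ge e^{-4sL}.
\end{equation}

\subsection{A linear estimate on most arcs}
The next lemma is a variant of the randomization argument of E.\,M.~Nikishin \cite{Nik70}. Put $K=2/\delta$.

\begin{Lemma}\label{excess}
Let $\chi_1,\dots,\chi_Q$, $Q\le n^2$, be peaks with a common parameter $H$ and with disjoint arcs $I_i$. Put
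$$e_i=\sup\big\{M(\chi_iSf)-KM(f):\ M(f)\le\delta/2,\ \|f\|_W\le e^H\big\},$$
where $f$ runs over polynomials. Then $e_i\ge0$ and $\sum_ie_i\le1$.
\end{Lemma}

\begin{proof}
The choice $f=0$ shows that $e_i\ge0$. Take any competitors $f_i$ with $M(\chi_iSf_i)\ge KM(f_i)$. Let $J$ be a set of indices with $\sum_JM(f_i)\le\delta$, and let $\omega_i$ be independent and uniformly distributed on $\T$.

We have $|n^{-2}\sum_J\omega_if_i|\le\max_J|f_i|$, so $M(\sum_J\omega_iSf_i)\le1$ by \eqref{S}. By subharmonicity in each $\omega_i$,
$$\mathbb E\Big(\log^+\Big|\sum_J\omega_iSf_i\Big|\Big)^p\ge\max_J\,(\log^+|Sf_i|)^p$$
at every point of $\T$. Since $|\chi_iSf_i|\le1$ outside $I_i$, we get
$$\sum_JM(\chi_iSf_i)\le\sum_J\int_{I_i}(\log^+|Sf_i|)^p\le1.$$
Thus in fact $\sum_JM(f_i)\le1/K=\delta/2$, and one more index can be added to $J$. By induction the last display holds for the set of all indices.
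\end{proof}

\subsection{Passing to a higher frequency}
Fix an integer $\Lambda\ge A$ and put
$$n'=\Lambda n,\quad L'=(n')^\beta,\quad H=\Lambda^{\beta-1}L,\quad w=H/n=L'/n',\quad B=7A^2.$$
An arc of length $O(w)$ contains $O(Nw)=O(\Lambda^{\beta-1}L)$ of the $N$-th roots of unity. By Lemma \ref{many}, we can choose $100w$-separated points $\zeta_1,\dots,\zeta_Q\in\mathcal Z$ with
\begin{equation}\label{Q}
Q\ge cD\Lambda^{1-\beta},
\end{equation}
where $c>0$ does not depend on $\Lambda$. Let $\chi_i$ be the $(n,H)$-peak at $\zeta_i$. By Lemma \ref{excess}, after discarding at most half of the points and halving $c$, we may assume that $e_i=O(1/Q)=o(1)$ for all $i$.

For any choice of $i=i_j$, along any subsequence, the operators $\chi_iS$ are admissible at scale $n$. By \eqref{act} and Lemma \ref{value}, their frequency set meets $[1/A,A]\times[0,6A]$. By Corollary \ref{cor}(1), it contains a point $(2\Lambda,\eta)$ with $\eta<4B\Lambda$.

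Since the choice of $i_j$ and of the subsequence was arbitrary, there is $H'=o(L)$ such that for every $i$
$$|(\chi_iS)_{lk}|\ge e^{-H'}\quad\text{for some }k=k_i\in[n',3n'],\ \ l\le N':=4Bn'.$$
We may assume that $H'/\log n\to\infty$. Put $r'=e^{-H'/N'}$. By the Cauchy inequality there is $\zeta_i'\in\T$ with
$$|(\chi_iSz^{k_i})(r'\zeta_i')|\ge e^{-2H'}.$$
Both $\chi_i$ and $Sz^{k_i}$ are bounded by $1$, so each of them has modulus at least $e^{-2H'}>e^{-H}$ at $r'\zeta_i'$. As $1-r'\le w$, \eqref{decay} gives $|\zeta_i'-\zeta_i|<12w$. Hence the $(n',L')$-peaks $\chi_i'$ at $\zeta_i'$ have disjoint arcs. By Lemma \ref{value},
\begin{equation}\label{high}
|(\chi_i'S)_{lk_i}|\ge e^{-4H'}\quad\text{for some }l\le16Bn'.
\end{equation}

Now let $\Lambda\to\infty$ so slowly that these statements remain true and $H'=o(L')$. By \eqref{Q}, $Q/D\to\infty$. Also $Q\le N\le n^2$.

\subsection{Counting dimensions}
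Fix $\gamma\in(0,1)$ with $70\gamma^{p+1}\le\delta$. By \eqref{aver} and \eqref{high}, for every $i$ there is an $(n'/2,\gamma L')$-peak $\psi_i$ such that
\begin{equation}\label{final}
|(\chi_i'S\psi_i)_{lk}|\ge\frac{e^{-4H'}}{n'+1}\quad\text{for some }k\in[n'/2,3n'],\ l\le16Bn'.
\end{equation}
Here $\chi S\psi$ denotes the operator $f\mapsto\chi\,S(\psi f)$. Put
$$N_1=(16B+1)n',\qquad Y_{i'i}=(\chi'_{i'}S\psi_i)^{(N_1)},$$
and write $i\to i'$ if $\|Y_{i'i}\|>e^{-\gamma L'/2}$.

\textbf{Each $i$ has boundedly many $i'$ with $i\to i'$.} Let
$$f=\frac{e^{\gamma L'}}{N_1+1}\,\psi_i\sum_{k\le N_1}\omega_kz^k,$$
where the $\omega_k$ are independent and uniformly distributed on $\T$. Then $\|f\|_W\le e^{L'}$, and $M(f)\le\delta$ by \eqref{cost}. The arcs of the $\chi'_{i'}$ are disjoint, so
$$\sum_{i'}M(\chi'_{i'}Sf)\le M(Sf)\le1.$$
If $i\to i'$, then some row $l$ of $Y_{i'i}$ has an entry of modulus at least $e^{-\gamma L'/2}/(N_1+1)$. By subharmonicity in the $\omega_k$,
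$$\mathbb E\log|\widehat{\chi'_{i'}Sf}(l)|\ge\gamma L'/2-2\log(N_1+1)\ge\gamma L'/3.$$
Apply \eqref{coef} with $h=\gamma L'/(12N_1)$ and then H\"older's inequality. We get
$$\mathbb E\,M(\chi'_{i'}Sf)\ge h(\gamma L'/6)^p.$$
The right-hand side is a positive constant, because $(L')^{p+1}=n'$. This proves the assertion.

\textbf{Conclusion.} The graph of the relation $i\to i'$ has $Q$ vertices and $O(Q)$ edges. So there is a set $\mathcal I$ of at least $c'Q$ indices such that $\|Y_{i'i}\|\le e^{-\gamma L'/2}$ for distinct $i,i'\in\mathcal I$.

Put $N_2=N_1+n'$. Multiplication by $\psi_i$ raises the degree by at most $n'$, and multiplication by $\chi'_{i'}$ does not lower frequencies. Hence the block matrix $(Y_{i'i})_{i',i\in\mathcal I}$ has the form $V_1P^{(N_2)}V_2$ with $\|V_1\|,\|V_2\|\le\sqrt Q$. Its block diagonal part therefore lies within
$$Qe^{-N_2^\beta}+Qe^{-\gamma L'/2}\le e^{-\gamma L'/4}$$
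of a matrix of rank at most $d(N_2)\le DN_2^\beta$. Consequently,
$$\sum_{i\in\mathcal I}\rk(Y_{ii},\gamma L'/4)=O(DL').$$

Let $e_i'$ be the numbers from Lemma \ref{excess} for the peaks $\chi_i'$. We can choose $i=i_j\in\mathcal I$ with
$$e_i'=O(1/Q)=o(1),\qquad\rk(Y_{ii},\gamma L'/4)=O(DL'/Q)=o(L').$$
Multiplication by $\psi_i$ increases neither $M(f)$ nor $\|f\|_W$, so $T=\chi_i'S\psi_i$ is admissible at scale $n'$. By \eqref{final}, its frequency set meets $[1/2,3]\times[0,16B]$. Since $T^{(N_1)}=Y_{ii}$, this contradicts Corollary \ref{cor}(2) with $16B$ in place of $B$. Theorems \ref{quant} and \ref{main} are proved. \qed

\medskip
\noindent\textbf{Problem.} Do the Smirnov classes of the ball and of the polydisc in $\C^d$, $d\ge2$, have Schauder bases? They contain $\cN^+$ as a complemented subspace, but this alone does not decide the question.

\section{A representing system of Cauchy kernels}

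We discretize the Cauchy integral and spread it over many circles in order to control the intermediate partial sums, as in \cite{BB23} and \cite[Section 4]{Bat26}. The device of splitting a block into many small copies goes back to A.~Pe{\l}czy\'nski \cite{Pel71}.

\begin{proof}[Proof of Theorem \ref{repr}]
By \eqref{coef2}, $|f|_*=\sup_l|\hat f(l)|e^{-l^\beta}$ is a continuous norm on $\cN^p$. Put $r_j=1-2^{-j}$ and $T_0=0$. We construct operators $T_j$ with
\begin{equation}\label{Tj}
\|T_jf-f_{r_j}\|_\infty\le|f|_*/j.
\end{equation}
Each $T_jf$ will be a combination of finitely many fixed kernels with $|\lambda|<r_{j+1}$, whose coefficients are linear in $f$ and continuous for $|\cdot|_*$.

Suppose that $T_{j-1}$ is given. The function $g_j=f_{r_j}-T_{j-1}f$ is analytic for $|z|<1/r_j$. For $(r_j+r_{j+1})/2<R<r_{j+1}$,
$$g_j(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{g_j(e^{ix}/R)}{1-Re^{-ix}z}\,dx,\qquad|z|\le1.$$
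The integrand and its derivative in $x$ are bounded by $C_j|f|_*$, where $C_j$ does not depend on $f$, $R$ or $z$.

Take an integer $J\ge2\pi jC_j$ and $J$ distinct radii $R$ in this range. For each of them replace the integral by its Riemann sum over $J$ equally spaced points. The error is at most $|f|_*/j$. Let $T_jf-T_{j-1}f$ be the average of these $J$ Riemann sums. Then \eqref{Tj} holds. The points $\lambda=Re^{ix}$ used in the construction are distinct, and their moduli tend to $1$.

By \eqref{Tj}, $T_jf\to f$ in $\cN^p$, and hence $g_j\to0$. List the terms of $\sum_j(T_j-T_{j-1})f$ by $j$, and for fixed $j$ circle by circle. The terms of an incomplete circle contribute at most $C_j|f|_*/J$ in the uniform norm. Therefore a partial sum ending in the $j$-th block is uniformly within $2|f|_*/j$ of $T_{j-1}f+\theta g_j$ for some $\theta\in[0,1]$. So the series converges to $f$ in $\cN^p$.
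\end{proof}

\end{document}
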